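\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{corollary}{COROLLARY}[section]
\theoremstyle{definition}
\newtheorem{remark}{REMARK}[section]
\newtheorem{definition}{DEFINITION}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\B}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\T}{\theta}
\newcommand{\e}{\epsilon}
\newcommand{\cT}{\mathcal{T}}

\title{Single shock solutions for an arbitrary Lipschitz flux:\\
the exact criterion and the optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a scalar conservation law on the line with an arbitrary locally
Lipschitz flux. The initial data take values in one interval for $x<A$, in a
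disjoint interval for $x>B$, and are merely bounded in between. We give three
inequalities on the flux which are necessary and sufficient for all such solutions
to become a single shock in finite time. This time is then at most $\g(B-A)$. For
every flux we identify the best constant $\g$ through extremal step data and bound
it explicitly, and for convex flux we compute it. The proof follows three curves
backward in time for the associated Hamilton--Jacobi equation and uses no convexity.
\end{abstract}

\section{Introduction}

We study the Kru\v{z}kov entropy solution \cite{Kr} of
\begin{align}
u_t+f(u)_x&=0, \qquad x\in\R,\ t>0,\label{eq}\\
u(x,0)&=u_0(x),\qquad x\in\R,\label{ic}
\end{align}
for a locally Lipschitz flux $f:\R\to\R$ and bounded measurable data of the form
\begin{equation}\label{data}
u_0(x)=\begin{cases}
u_-(x)&\mbox{if } x<A,\\
\bar u_0(x)&\mbox{if } A<x<B,\\
u_+(x)&\mbox{if } x>B.
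\end{cases}
\end{equation}
The problem is to decide whether all waves coming from $\bar u_0$ are absorbed by
one shock in finite time, and how long this takes. Non convex fluxes are of interest
here because they occur in models such as the Buckley--Leverett equation.

For uniformly convex $f$ and constants $u_->u_+$, the absorption was proved by Liu
\cite{Liu} and by Shearer and Dafermos \cite{SD}. Liu also obtained algebraic rates
of approach to the Riemann solution. The case $u_-\le u_+$, for strictly convex $f$,
was described by Adimurthi, Ghoshal and Gowda \cite{AGG}. Later work with convex flux
covers periodic $u_\pm$ \cite{YY} and fluxes depending on $x$ \cite{GV}. In several
space dimensions, Serre \cite{Se} proved asymptotic stability in $L^1$, without a
rate, of uniformly non characteristic shocks between constant states. He treats
smooth non degenerate fluxes when the data lie between the two states, and general
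perturbations for the multidimensional Burgers flux.

The closest result to ours is the main theorem of Adimurthi and Ghoshal \cite{AG}.
They let $u_\pm(x)$ vary in two intervals $[\al_1,\al_2]$ and $[\B_2,\B_1]$, and show
that after a time $\g(B-A)$ a Lipschitz curve separates the two ranges. Their flux is
$C^1$, convex on a half line $(-\infty,C]$, and convex or concave on a half line
$[D,\infty)$. They require
\[
\al_2+(\B_1-\B_2)<C\le D<\B_2-(\al_2-\al_1),
\]
a condition on the level sets of $f'$, inequalities between $f$ and three chords,
and in the convex-concave case an inequality for a tangent line. These conditions
are sufficient, and their sharpness is discussed through two examples. The constant
$\g$ comes from a compactness argument and is not explicit.

We answer the following two questions.
\begin{itemize}
\item[1.] For which locally Lipschitz fluxes and which pairs of disjoint intervals
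does a single shock always emerge in finite time?
\item[2.] What is the smallest possible $\g$, and which data are the slowest?
\end{itemize}

Three ideas come from earlier work. The comparison principle for primitives of
solutions belongs to the theory of viscosity solutions \cite{CL,KR}. Tracing the sign
of a difference of solutions back to the initial line is familiar from lap number
arguments \cite{Ma}. Step data with four states were used as comparison data in
\cite{SD}, for convex flux and constant $u_\pm$; see also \cite{GV}. The main new
step is to choose the comparison shock from the solution at the \emph{final} time,
and to compare only between two backward curves. This removes the need for convexity
and for any information on $u_\pm$ other than their bounds.

\subsection{Main results}

Fix $\al_1\le\al_2<\B_2\le\B_1$ and put $I_+=[\al_1,\al_2]$, $I_-=[\B_2,\B_1]$. Data
\eqref{data} are called \emph{admissible} if $A<B$ and $u_\pm(x)\in I_\pm$ a.e. The
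case in which the lower interval is on the left reduces to this one on replacing
$(x,f)$ by $(-x,-f)$.

\begin{definition}[Single shock, emergence time]
We say that $u(\cdot,t)$ is a single shock if there is $r(t)\in\R$ such that
\[
u(x,t)\in I_-\ \mbox{ for a.e. } x<r(t),\qquad
u(x,t)\in I_+\ \mbox{ for a.e. } x>r(t).
\]
Let $\cT(u_0)\in[0,\infty]$ be the infimum of all $T_0\ge0$ such that this holds for
every $t>T_0$. For $m\le\al_1$ and $M\ge\B_1$ put
\[
\g(m,M)=\sup\left\{\frac{\cT(u_0)}{B-A}:\ u_0 \mbox{ admissible},\
m\le\bar u_0\le M\right\}.
\]
\end{definition}

The curve $r$ is automatically Lipschitz (see Section 2.1). Thus the conclusion of
\cite{AG} is that $\g(m,M)$ is finite.

\medskip
\noindent{\it Notation:} For $p\ne q$ let
\[
\sigma(p,q)=\frac{f(p)-f(q)}{p-q},\qquad L_{p,q}(\T)=f(p)+\sigma(p,q)(\T-p),
\qquad g=L_{\al_2,\B_2}-f .
\]
We write $\langle p_1,p_2,p_3\rangle$ for the step function with these values on
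$(-\infty,0)$, $(0,1)$, $(1,\infty)$. For $0\le y\le1$, the function
$\langle p_1,p_2,p_3,p_4\rangle_y$ takes these values on $(-\infty,0)$, $(0,y)$,
$(y,1)$, $(1,\infty)$.

\medskip
\noindent{\it Hypothesis} (\textbf{H}):
\begin{align}
&c:=\inf_{\al_2<\T<\B_2}\frac{g(\T)}{\min\{\T-\al_2,\ \B_2-\T\}}>0,
\tag{H1}\label{H1}\\
&\liminf_{\T\downarrow\B_1}\sigma(\B_1,\T)>\inf_{\al_2\le k<\B_1}\sigma(k,\B_1),
\tag{H2}\label{H2}\\
&\limsup_{\T\uparrow\al_1}\sigma(\T,\al_1)<\sup_{\al_1<k\le\B_2}\sigma(\al_1,k).
\tag{H3}\label{H3}
\end{align}
These conditions remove, respectively, the values between the two intervals, the
values above $\B_1$, and the values below $\al_1$. The corresponding constants are
\begin{align*}
\g_0&=\sup_{\al_2<\T<\B_2}
\frac{\min\{(\B_2-m)(\T-\al_2),\ (M-\al_2)(\B_2-\T)\}}{(\B_2-\al_2)\,g(\T)},\\
\g_1&=\inf_{\al_2\le k<\B_1<p\le M}\
\frac{(M-\B_1)\left(\frac1{p-\B_1}+\frac1{\B_1-k}\right)}
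{\left(\inf_{\B_1<\T\le p}\sigma(\B_1,\T)-\sigma(k,\B_1)\right)^+},\\
\g_2&=\inf_{m\le p<\al_1<k\le\B_2}\
\frac{(\al_1-m)\left(\frac1{\al_1-p}+\frac1{k-\al_1}\right)}
{\left(\sigma(\al_1,k)-\sup_{p\le\T<\al_1}\sigma(\T,\al_1)\right)^+}.
\end{align*}
A fraction with zero denominator is $+\infty$. We set $\g_1=0$ if $M=\B_1$, and
$\g_2=0$ if $m=\al_1$. Let $\T_*\in(\al_2,\B_2)$ and $\g_*$ be defined by
\begin{equation}\label{star}
(\B_2-m)(\T_*-\al_2)=(M-\al_2)(\B_2-\T_*),\qquad
\g_*=\frac{(\B_2-m)(\T_*-\al_2)}{(\B_2-\al_2)\,g(\T_*)}.
\end{equation}

\begin{theorem}[Main Theorem]\label{main}
Let $f$ be locally Lipschitz and $\al_1\le\al_2<\B_2\le\B_1$.
\begin{itemize}
\item[I.] The following are equivalent:
\begin{itemize}
\item[(a)] Hypothesis {\rm(\textbf{H})} holds;
\item[(b)] $\cT(u_0)<\infty$ for all admissible data;
\item[(c)] $\g(m,M)<\infty$ for all $m\le\al_1$ and $M\ge\B_1$.
\end{itemize}
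\end{itemize}
In the remaining parts assume \eqref{H1}, and let $m\le\al_1$, $M\ge\B_1$.
\begin{itemize}
\item[II.] The best constant is
\begin{equation}\label{exact}
\g(m,M)=\max\Big\{\cT\langle\B_1,M,\al_2\rangle,\ \cT\langle\B_2,m,\al_1\rangle,\
\sup_{0\le y\le1}\cT\langle\B_2,m,M,\al_2\rangle_y\Big\}.
\end{equation}
\item[III.] It satisfies
$\displaystyle\frac1{2c}\le\g(m,M)\le\max\{\g_0,\g_1,\g_2\}$.
\item[IV.] The upper bound in III is an equality in the following cases.
\begin{itemize}
\item[1.] $f$ is convex on $[m,M]$. Then $\g(m,M)=\g_*$.
\item[2.] $m=\al_1=\al_2$, $M=\B_1=\B_2$, and $f|_{[m,M]}$ is convex on one side of
some $\T_0\in(m,M)$ and concave on the other. Then $\g(m,M)=1/c$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}\label{compare}
The hypotheses of \cite{AG} imply (\textbf{H}); this is checked in the Appendix. Of
the three chords used there only $L_{\al_2,\B_2}$ has to lie above $f$, and there is
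no restriction on the lengths of the intervals. For example, $f(u)=-\cos u$,
$I_-=[1,2\pi n]$, $I_+=-I_-$ satisfy (\textbf{H}) for every integer $n\ge1$. Here $f$
changes convexity inside both intervals, and the outer chord $L_{\al_1,\B_1}$ lies
\emph{below} the graph of $f$.
\end{remark}

\begin{remark}
For $f(u)=u^2/2$, part IV gives $\g(m,M)=2(M-m+\B_2-\al_2)/(\B_2-\al_2)^2$. For a
general non convex flux, \eqref{exact} reduces the best constant to a one parameter
family of step data. We do not claim a closed formula outside the cases in IV.
\end{remark}

For constant states the criterion takes the following form.

\begin{corollary}\label{const}
Let $u_-\ne u_+$ be constants and $s=\sigma(u_-,u_+)$. The solution equals a
travelling jump from $u_-$ to $u_+$ after a finite time, for every
$\bar u_0\in L^\infty(A,B)$, if and only if $\sigma(u_-,\T)>s$ for all $\T$ strictly
between $u_-$ and $u_+$, and
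\[
\limsup_{\T\to u_+}\sigma(\T,u_+)<s<\liminf_{\T\to u_-}\sigma(\T,u_-).
\]
\end{corollary}
\begin{proof}
The conditions are invariant under $(x,f)\mapsto(-x,-f)$, so let $u_->u_+$ and
$I_\pm=\{u_\pm\}$. We have
\[
g(\T)=(\sigma(\T,u_-)-s)(u_--\T)=(s-\sigma(\T,u_+))(\T-u_+).
\]
So \eqref{H1} is the first condition together with the two limits taken from inside
$(u_+,u_-)$. Given \eqref{H1}, the right hand sides of \eqref{H2} and \eqref{H3} equal
$s$, and these are the two limits from outside. Apply part I, noting that by scaling
the choice of $A<B$ is immaterial.
\end{proof}

For $f\in C^1$ these are the strict Oleinik and Lax inequalities. Their role for
smooth flux, and the obstruction caused by a sonic state, are well known; see the
discussion in \cite{Se}.

Hypothesis (\textbf{H}) is also necessary for each individual pair of functions
$u_\pm$, if the bound $\g(B-A)$ is to hold wherever the two functions are cut.

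\begin{corollary}\label{pair}
Let $u_\pm\in L^\infty(\R)$ satisfy
$I_\pm=[\operatorname{ess\,inf}u_\pm,\operatorname{ess\,sup}u_\pm]$. Then
{\rm(\textbf{H})} holds if and only if for each $K$ there is $\g$ such that
$\cT(u_0)\le\g(B-A)$ for all data \eqref{data} formed from a translate of $u_-$, a
translate of $u_+$, any $A<B$ and any $|\bar u_0|\le K$.
\end{corollary}

\subsection{Outline of the paper}

Section 2 sets up the backward curves and proves a structure theorem for Lipschitz
flux. It gives an explicit time after which one shock jumps across a given interval
of states. Section 3 proves the main theorem and Corollary \ref{pair} in three steps.
\begin{itemize}
\item[Step 1.] We bound the lifetime of the values outside $[\al_1,\B_1]$ and prove
lower bounds for $\g$. With the structure theorem this gives III and IV.
\item[Step 2.] We compare an arbitrary solution, between two backward curves, with a
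solution having four initial states. This gives II.
\item[Step 3.] We give a counter example whenever one of the three conditions fails.
This completes I.
\end{itemize}
Section 4 (appendix) contains a proof of the comparison principle for primitives and
the verification of Remark \ref{compare}.

\section{Structure Theorem for Lipschitz flux}

\subsection{Preliminaries}

In each argument, $\Lambda>0$ is a Lipschitz constant of $f$ on an interval
containing the values of all the data involved. We use the following standard facts
(\cite{Kr}, \cite[Chapter 6]{Br}, \cite[Chapter 2]{HR}). The entropy solution exists,
is unique, belongs to $C([0,\infty);L^1_{\rm loc})$ and stays between the bounds of
its data. For two solutions $u,\bar u$:
\begin{itemize}
\item[(i).] $|u-\bar u|_t+\big(\operatorname{sgn}(u-\bar u)(f(u)-f(\bar u))\big)_x\le0$
in distributions. In particular, for uniformly bounded data, $u(\cdot,t)$ depends
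continuously on $u_0$ in $L^1_{\rm loc}$.
\item[(ii).] If $u(\cdot,0)\le\bar u(\cdot,0)$ on a possibly unbounded interval
$(y_1,y_2)$, then $u(\cdot,t)\le\bar u(\cdot,t)$ on $(y_1+\Lambda t,y_2-\Lambda t)$.
\end{itemize}

A \emph{potential} is a Lipschitz function $v$ on $\R\times[0,\infty)$ with $v_x=u$
and $v_t=-f(u)$, where $u$ is an entropy solution. Every Lipschitz function $v_0$ is
the initial value of exactly one potential, and $v_x(\cdot,t)=u(\cdot,t)$ a.e. for
every $t$. The functions $px-tf(p)+\mathrm{const}$ are potentials. The solution of
the Riemann problem by the concave envelope can be written as follows \cite{Os}.
\begin{itemize}
\item[(iii).] If $a<b$ and $v_0(x)=\min\{ax,bx\}$, then
$v(x,t)=\min_{a\le p\le b}\{px-tf(p)\}$.
\end{itemize}

We use three symmetries. First, we may shift the variable $u$, and we may subtract an
affine function from $f$ by passing to a moving frame. This changes neither
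(\textbf{H}) nor any of the times and constants above. Second, $x$ may be translated,
and a dilation of $(x,t)$ multiplies $\cT$ and $B-A$ by the same factor. Third,
\begin{equation}\label{refl}
-u(-x,t)\ \mbox{ is the entropy solution for the flux }\ p\mapsto f(-p).
\end{equation}
This replaces $(I_-,I_+,m,M)$ by $(-I_+,-I_-,-M,-m)$. It exchanges \eqref{H2} with
\eqref{H3} and $\g_1$ with $\g_2$, and it preserves $c$, $\g_0$ and $\g_*$.

The first part of the next lemma is the classical comparison principle
\cite{CL,KR}. A direct proof from (i) is given in the Appendix.

\begin{lemma}\label{comp}
Let $v,\bar v$ be potentials and $\omega=v-\bar v$.
\begin{itemize}
\item[1.] For $0\le\tau\le t$, we have
$\omega(x,t)\le\max\{\omega(y,\tau):|y-x|\le\Lambda(t-\tau)\}$.
\item[2.] For every $(x,T)$ there is a Lipschitz curve $\xi:[0,T]\to\R$ with
$\xi(T)=x$ and $\omega(\xi(t),t)\ge\omega(x,T)$ for all $t\in[0,T]$.
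\item[3.] Let $\xi_1\le\xi_2$ be continuous on $[0,T]$, where $\xi_1\equiv-\infty$ or
$\xi_2\equiv+\infty$ is allowed. If $v\le\bar v$ on the bottom and the lateral sides
of $\{\xi_1(t)\le x\le\xi_2(t),\ 0\le t\le T\}$, then $v\le\bar v$ in this region.
\end{itemize}
\end{lemma}

\begin{definition}
Let $a\le b$. A function $w\in L^\infty(\R)$ is \emph{$(a,b)$-ordered} if there is
$r\in[-\infty,\infty]$ with $w\ge b$ a.e. on $(-\infty,r)$ and $w\le a$ a.e. on
$(r,\infty)$.
\end{definition}

Thus, for admissible data, $u(\cdot,t)$ is a single shock if and only if it is
$(\al_2,\B_2)$-ordered and $\al_1\le u(\cdot,t)\le\B_1$. More generally, let $a<b$ and
\begin{equation}\label{far}
u_0\ge b\ \mbox{ a.e. on }(-\infty,A),\qquad u_0\le a\ \mbox{ a.e. on }(B,\infty).
\end{equation}
At each time when $u$ is $(a,b)$-ordered, the point $r(t)$ is unique. Comparison with
the constants $a$ and $b$ in (ii) gives, at such times,
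\begin{equation}\label{lip}
A-\Lambda t\le r(t)\le B+\Lambda t,\qquad |r(t)-r(t')|\le\Lambda|t-t'|.
\end{equation}

\begin{lemma}\label{order}
Let $a\le b$, let $W$ be Lipschitz on $\R$, and put $w=W'$.
\begin{itemize}
\item[1.] $w$ fails to be $(a,b)$-ordered if and only if there are $x_1<z<x_2$ with
\begin{equation}\label{three}
\int_{x_1}^z(b-w)\,dx>0,\qquad\int_z^{x_2}(w-a)\,dx>0.
\end{equation}
\item[2.] If $w$ is $(a,b)$-ordered, $W=bx+P$ near $-\infty$ and $W=ax+R$ near
$+\infty$, then $W\ge\min\{bx+P,\ ax+R\}$ on $\R$.
\item[3.] If $u_0$ is $(b,b)$-ordered, then so is $u(\cdot,T)$ for every $T>0$.
\end{itemize}
\end{lemma}
\begin{proof}
1. If $w$ is ordered, the first inequality in \eqref{three} forces $z>r$ and the
second forces $z<r$. So they cannot both hold.

Suppose that $w$ is not ordered. Then
\[
\sup\{r:w\ge b\mbox{ a.e. on }(-\infty,r)\}<
\inf\{r:w\le a\mbox{ a.e. on }(r,\infty)\}.
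\]
Hence there are Lebesgue points $y<y'$ with $w(y)<b$ and $w(y')>a$. If $w(y)$ or
$w(y')$ lies in $(a,b)$, take that point as $z$ and take $x_1,x_2$ close to it.
Otherwise $w(y)<\T<w(y')$ with $\T=(a+b)/2$. Then the minimum of $W(x)-\T x$ on
$[y,y']$ is smaller than both end values. Let $z$ be a minimum point. We get
$\int_y^z(\T-w)>0$ and $\int_z^{y'}(w-\T)>0$, which imply \eqref{three}.

2. The function $W-bx$ is non decreasing for $x<r$, and $W-ax$ is non increasing for
$x>r$.

3. Let $v$ be a potential of $u$ and $\omega=v-(bx-tf(b))$. If $u(\cdot,T)$ is not
ordered, part 1 gives $x_1<z<x_2$ with
$\omega(z,T)<\min\{\omega(x_1,T),\omega(x_2,T)\}$. Apply Lemma \ref{comp}(2) to
$\omega$ at $(x_1,T)$ and $(x_2,T)$, and to $-\omega$ at $(z,T)$. On the middle curve
$\omega$ is smaller than on the other two, so it meets neither of them. The three
initial points therefore satisfy \eqref{three} for $u_0$, a contradiction.
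\end{proof}

\subsection{Structure Theorem with explicit bounds}

Let $a<b$. For $a<q<b$ and $d\ge0$ define
\[
h_q(p)=\min\left\{\frac{p-a}{q-a},\ \frac{b-p}{b-q}\right\},\qquad
V(x)=\min\{ax,bx\},
\]
\begin{equation}\label{Wd}
W_d(x)=\min\{ax,\ bx,\ qx-d\}=\min_{a\le p\le b}\{px-d\,h_q(p)\}.
\end{equation}
The two minima agree because $h_q$ is affine on $[a,q]$ and on $[q,b]$. We have
$W_0=V$. For $d>0$ the derivative $W_d'$ takes the values $b,q,a$, with jumps at
$-d/(b-q)$ and $d/(q-a)$.

\begin{lemma}\label{collapse}
Let $f(a)=f(b)=0$ and $f\le-\mu h_q$ on $[a,b]$, where $\mu>0$. Let $T\ge0$ and let
$w$ be the potential with $w(\cdot,0)=W_{\mu T}$. Then $w\le V$ everywhere, and
$w(\cdot,T)=V$.
\end{lemma}
\begin{proof}
Since $ax$ and $bx$ are potentials, $w\le V$ by Lemma \ref{comp}(1).

Fix $\e\in(0,1/\mu)$ with $2\Lambda\e<4/(b-a)$. Let $d>0$ and $\tau=\e d$, and let
$w^d$ be the potential starting from $W_d$. The two jumps of $W_d'$ are at distance at
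least $4d/(b-a)>2\Lambda\tau$. By Lemma \ref{comp}(1), for each $x$ the value
$w^d(x,\tau)$ is therefore that of one of the two Riemann problems. By (iii) it equals
$px-d\,h_q(p)-\tau f(p)$ for some $p\in[a,b]$. Since $-f\ge\mu h_q$, \eqref{Wd} gives
\[
w^d(\cdot,\tau)\ge W_{d-\mu\tau}.
\]
By induction and comparison, $w(\cdot,t_n)\ge W_{\mu(T-t_n)}$ at the times given by
$T-t_n=(1-\e\mu)^nT$. Letting $n\to\infty$ yields $w(\cdot,T)\ge V$.
\end{proof}

The next lemma selects the comparison shock from the solution at time $T$.

\begin{lemma}\label{curves}
Let $f(a)=f(b)=0$ and let $u_0$ satisfy \eqref{far}. Suppose that $u(\cdot,T)$ is not
$(a,b)$-ordered. After a translation in $x$, there are a potential $v$ of $u$, a
point $z$, and continuous curves $\xi_1,\xi_2$ on $[0,T]$ with the following
properties.
\begin{itemize}
\item[1.] $v(z,T)<V(z)$, while $v\ge bx$ along $\xi_1$ and $v\ge ax$ along $\xi_2$.
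\item[2.] Let $\zeta$ be any continuous curve on $[0,T]$ with $\zeta(T)=z$ along
which $v<V$. Then $\xi_1<\zeta<\xi_2$. Moreover there are points
\[
\max\{A,\xi_1(0)\}\le y_1<\zeta(0)<y_2\le\min\{B,\xi_2(0)\}
\]
such that $v_0=v(\cdot,0)$ satisfies
\begin{equation}\label{feet}
\begin{array}{ll}
v_0\ge bx\ \mbox{ on }[\xi_1(0),y_1],&\quad v_0(y_1)=by_1,\\[2pt]
v_0\ge ax\ \mbox{ on }[y_2,\xi_2(0)],&\quad v_0(y_2)=ay_2.
\end{array}
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Take $x_1<z<x_2$ as in \eqref{three} for $u(\cdot,T)$, and any potential $v$ of $u$.
Consider the line of slope $b$ through $(x_1,v(x_1,T))$ and the line of slope $a$
through $(x_2,v(x_2,T))$. By \eqref{three}, both pass strictly above $(z,v(z,T))$.
Translate $x$ and add a constant to $v$ so that these lines become $bx$ and $ax$.
Lemma \ref{comp}(2), applied to $v-bx$ at $(x_1,T)$ and to $v-ax$ at $(x_2,T)$, gives
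$\xi_1$ and $\xi_2$. This proves 1.

Along $\zeta$ we have $v<bx$ and $v<ax$. So $\zeta$ meets neither curve, and
$\xi_1<\zeta<\xi_2$. Put
\[
y_1=\inf\{x\ge\xi_1(0):v_0(x)<bx\}.
\]
By continuity, $y_1<\zeta(0)$ and the first line of \eqref{feet} holds. By
\eqref{far}, $v_0-bx$ is non decreasing on $(-\infty,A]$. It is non negative at
$\xi_1(0)$, and hence $y_1\ge A$. The point $y_2=\sup\{x\le\xi_2(0):v_0(x)<ax\}$ is
treated in the same way, because $v_0-ax$ is non increasing on $[B,\infty)$.
\end{proof}

\begin{theorem}[Structure Theorem]\label{structure}
Let $f$ be locally Lipschitz, let $a<b$, and let $u_0\in L^\infty(\R)$ satisfy
\eqref{far}.
\begin{itemize}
\item[1.] Suppose that for some $c_1,c_2>0$
\begin{equation}\label{tent}
L_{a,b}(\T)-f(\T)\ge\min\{c_1(\T-a),\ c_2(b-\T)\}\quad\mbox{for }\T\in[a,b].
\end{equation}
Then there is a Lipschitz curve $r$ with $u(x,t)\ge b$ for a.e. $x<r(t)$ and
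$u(x,t)\le a$ for a.e. $x>r(t)$, for every
\begin{equation}\label{T0}
t\ge T_0:=\frac1{b-a}\int_A^B
\left[\frac{(b-u_0)^+}{c_1}+\frac{(u_0-a)^+}{c_2}\right]dx .
\end{equation}
\item[2.] In general, let $\hat f$ be the least concave majorant of $f$ on $[a,b]$,
and let $J\subset(a,b)$ be a compact interval. If $f<\hat f$ on $J$, then part 1
applies to some pair $a',b'$ with $J\subset(a',b')\subset(a,b)$. If instead
$f(\T)=\hat f(\T)$ for some $\T\in J$, then the solution with data
$\langle b,\T,a\rangle$ equals $\T$ on an interval of length one at all times.
\end{itemize}
\end{theorem}
\begin{proof}
1. We may assume $f(a)=f(b)=0$. Define $q$ and $\mu$ by $c_1(q-a)=c_2(b-q)=\mu$. Then
\eqref{tent} reads $f\le-\mu h_q$, and
\[
q=\lambda b+(1-\lambda)a,\qquad\mbox{where }\ \lambda=\frac{\mu}{c_1(b-a)},\quad
1-\lambda=\frac{\mu}{c_2(b-a)}.
\]
Suppose that $u(\cdot,T)$ is not $(a,b)$-ordered. Take $v$ and $z$ from Lemma
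\ref{curves}, and $w$ from Lemma \ref{collapse}. Then $w(z,T)=V(z)>v(z,T)$. By Lemma
\ref{comp}(2) there is a curve $\zeta$ with $\zeta(T)=z$ along which $v<w\le V$. Put
$z_0=\zeta(0)$ and let $y_1,y_2\in[A,B]$ be given by Lemma \ref{curves}(2). We have
$v_0(z_0)<w(z_0,0)\le qz_0-\mu T$. Hence, by \eqref{feet},
\begin{align*}
\mu T&<\lambda\,(bz_0-v_0(z_0))+(1-\lambda)(az_0-v_0(z_0))\\
&=\lambda\int_{y_1}^{z_0}(b-u_0)\,dx+(1-\lambda)\int_{z_0}^{y_2}(u_0-a)\,dx
\ \le\ \mu T_0 .
\end{align*}
So $u(\cdot,t)$ is ordered for all $t\ge T_0$. The curve is Lipschitz by \eqref{lip}.

2. Let $f<\hat f$ on $J$, and let $(a_0,b_0)$ be the component of $\{f<\hat f\}$
containing $J$. On $[a_0,b_0]$ the function $\hat f$ is affine, and it agrees with $f$
at the end points. For small $\e>0$ the parabola
$F(p)=\hat f(p)-\e(p-a_0)(b_0-p)$ exceeds $f$ on $J$. Let $(a',b')$ be the component
of $\{f<F\}\cap(a_0,b_0)$ containing $J$. Then $f=F$ at $a'$ and $b'$. So on $[a',b']$
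\[
L_{a',b'}(p)-f(p)\ge L_{a',b'}(p)-F(p)=\e(p-a')(b'-p).
\]
This gives \eqref{tent} for $a',b'$ with $c_1=c_2=\e(b'-a')/2$, and \eqref{far} holds
for $a',b'$ as well.

Now let $f(\T)=\hat f(\T)$. There is $s$ with $f(p)\le f(\T)+s(p-\T)$ on $[a,b]$. By
(iii), the Riemann solution from $b$ to $\T$ centred at $0$ equals $\T$ for $x>st$.
The one from $\T$ to $a$ centred at $1$ equals $\T$ for $x<1+st$. They never interact,
and together they form the solution.
\end{proof}

\begin{remark}
The time \eqref{T0} does not depend on $f$ outside $[a,b]$, on the Lipschitz constant
of $f$, or on $u_0$ outside $(A,B)$. Part 2 also covers sonic shocks and shocks inside
a composite Riemann fan, such as the Buckley--Leverett front.
\end{remark}

\section{Proof of the main theorem}

We first bound the lifetime of the values above the left range.

\begin{lemma}\label{over}
Let $k<\B<p\le M$ and
$s:=\inf_{\B<\T\le p}\sigma(\B,\T)-\sigma(k,\B)>0$. Suppose that $u_0\le\B$ for $x<A$,
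$u_0\le M$ on $(A,B)$ and $u_0\le k$ for $x>B$. Then $u(\cdot,t)\le\B$ whenever
\begin{equation}\label{overtime}
t\ge\frac{(M-\B)(B-A)}{s}\left(\frac1{p-\B}+\frac1{\B-k}\right).
\end{equation}
\end{lemma}
\begin{proof}
By (ii) we may assume that $u_0$ equals $\B,M,k$ on the three intervals. Normalize so
that $\B=0$, $f(0)=f(k)=0$ and $B=0$. Then $f(\T)\ge s\T$ on $[0,p]$. Put $Q=M(B-A)$.
The potential $v$ of $u$ which vanishes near $x=-\infty$ has initial value
\[
v_0(x)=\min\{(Q+Mx)^+,\ Q+kx\}\le\min\{(Q+px)^+,\ Q+kx\}.
\]
Let $w$ be the potential with initial value $(Q+px)^+$. Since $0\le w_x\le p$, we have
$w_t+sw_x\le0$ a.e., and so $w(x,t)\le(Q+p(x-st))^+$. Also $Q+kx$ is a potential. By
Lemma \ref{comp}(1),
\[
v(x,t)\le\min\{(Q+p(x-st))^+,\ Q+kx\}.
\]
The first term vanishes for $x\le st-Q/p$, and the second is non positive for
$x\ge Q/|k|$. Under \eqref{overtime} these half lines cover $\R$. Thus
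$v(\cdot,t)\le0$.

By Lemma \ref{order}(3) there is $r$ with $u(\cdot,t)\ge0$ for $x<r$ and
$u(\cdot,t)\le0$ for $x>r$. On $(-\infty,r)$ the function $v(\cdot,t)$ is non
decreasing, non positive, and zero near $-\infty$. So it vanishes there, and
$u(\cdot,t)\le0$ on $\R$.
\end{proof}

From here until the counter examples we write $a=\al_2$, $b=\B_2$ and normalize
$f(a)=f(b)=0$, so that $g=-f$.

\begin{lemma}\label{lower}\leavevmode
\begin{itemize}
\item[1.] Let $a<q<b$. If the solution with data $\langle b,q,a\rangle$ is
$(a,b)$-ordered at time $t$, then
\begin{equation}\label{low1}
t\,g(\T)\ge\frac{(q-a)(b-q)}{b-a}\,h_q(\T)\quad\mbox{for all }\T\in[a,b].
\end{equation}
In particular, if $q=(a+b)/2$, then $t>0$ and $c\ge1/(2t)$.
\item[2.] Assume \eqref{H1}. If there is an affine function $\ell\le f$ on $[m,M]$
with $\ell(\T_*)=f(\T_*)$, then $\g(m,M)\ge\g_*$.
\end{itemize}
\end{lemma}
\begin{proof}
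1. After a translation the data are $W_d'$ with $d=(q-a)(b-q)/(b-a)$. Let $v$ be the
potential starting from $W_d$. By \eqref{Wd} and comparison,
$v(x,t)\le\T x-d\,h_q(\T)+t\,g(\T)$. By Lemma \ref{comp}(1), $v(\cdot,t)$ equals $bx$
near $-\infty$ and $ax$ near $+\infty$. So Lemma \ref{order}(2) gives $v(0,t)\ge0$,
and \eqref{low1} follows. For $q=(a+b)/2$ its right hand side is
$\frac12\min\{\T-a,b-\T\}$.

2. Write $\ell(p)=sp+\ell(0)$, and note that $\ell(a),\ell(b)\le0$. For $\e>0$ put
\[
P=\e-\ell(b),\qquad R=\e-\ell(a),\qquad A=-\frac{P}{b-m},\qquad B=\frac{R}{M-a}.
\]
Let $u_0$ take the values $b,m,M,a$, with jumps at $A,0,B$. Let $v$ be the potential
of $u$ with $v(0,0)=0$. At each time it equals $bx+P$ near $-\infty$ and $ax+R$ near
$+\infty$. Since $v_t+sv_x=su-f(u)\le-\ell(0)$ a.e., we have
\[
v(s,1)\le-\ell(0)<\e-\ell(0)=bs+P=as+R.
\]
By Lemma \ref{order}(2), $u(\cdot,1)$ is not ordered. Hence $\cT(u_0)\ge1$. As
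$\e\to0$, \eqref{star} gives
\[
B-A\ \to\ -\frac{(\T_*-a)\ell(b)+(b-\T_*)\ell(a)}{(b-m)(\T_*-a)}
=\frac{(b-a)\,g(\T_*)}{(b-m)(\T_*-a)}=\frac1{\g_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part III]
The lower bound is Lemma \ref{lower}(1) with $q=(a+b)/2$.

By \eqref{H1} we have $0<\g_0<\infty$. By the definition of $\g_0$, \eqref{tent} holds
with
\[
c_1=\frac{b-m}{\g_0(b-a)},\qquad c_2=\frac{M-a}{\g_0(b-a)}.
\]
Let $u_0$ be admissible with $m\le\bar u_0\le M$. The time in \eqref{T0} is
\[
T_0=\g_0\int_A^B\left[\frac{(b-u_0)^+}{b-m}+\frac{(u_0-a)^+}{M-a}\right]dx .
\]
The integrand is a convex function of $u_0$ which equals $1$ at $m$ and at $M$. So
$T_0\le\g_0(B-A)$, and $u(\cdot,t)$ is $(a,b)$-ordered for $t\ge\g_0(B-A)$.

Lemma \ref{over} applies with $\B=\B_1$ and any $k\in[\al_2,\B_1)$, $p\in(\B_1,M]$ for
which $s>0$. It gives $u(\cdot,t)\le\B_1$ for $t>\g_1(B-A)$. If $M=\B_1$, this follows
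from (ii) instead. By \eqref{refl}, $u(\cdot,t)\ge\al_1$ for $t>\g_2(B-A)$. These three
facts give the upper bound.
\end{proof}

\begin{proof}[Proof of part IV]
1. Since $g$ is concave and vanishes at $a$ and $b$, the ratio $(\T-a)/g(\T)$ is non
decreasing and $(b-\T)/g(\T)$ is non increasing on $(a,b)$. So the supremum defining
$\g_0$ is attained at $\T_*$, and $\g_0=\g_*$.

Let $M>\B_1$, and let $s_1$ be the right derivative of $f$ at $\B_1$. By convexity,
$f(\B_1)\le s_1(\B_1-b)$ and $s_1\ge\sigma(\T_*,b)=g(\T_*)/(b-\T_*)$. Taking $k=a$ and
$p=M$ in the definition of $\g_1$, we get
\[
\g_1\le\frac{M-a}{(\B_1-a)s_1-f(\B_1)}\le\frac{M-a}{(b-a)s_1}
\le\frac{(M-a)(b-\T_*)}{(b-a)\,g(\T_*)}=\g_* .
\]
By \eqref{refl} also $\g_2\le\g_*$. So the upper bound in III equals $\g_*$. Lemma
\ref{lower}(2), with a supporting line at $\T_*$, gives $\g(m,M)\ge\g_*$.

2. Here $\T_*=(a+b)/2$, $\g_0=1/c$ and $\g_1=\g_2=0$. We must show $\g(a,b)\ge1/c$. By
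\eqref{refl} we may assume that $f$ is convex on $[a,\T_0]$ and concave on $[\T_0,b]$.

Let $s\ge c$ be the left derivative of $f$ at $b$, and put $\ell_0(\T)=s(\T-b)$. Then
$f\le\ell_0$ on $[\T_0,b]$ and $f(a)>\ell_0(a)$. Let $\T_1\in(a,\T_0]$ be the first
zero of $f-\ell_0$. By convexity $f\le\ell_0$ on $[\T_1,\T_0]$ too. Put $F=f$ on
$[a,\T_1]$ and $F=\ell_0$ on $[\T_1,b]$. The function $F-\ell_0$ is convex and non
increasing on $[a,\T_1]$ and is zero afterwards, so $F$ is convex. Also $F\ge f$ and
$F(a)=F(b)=0$. Therefore
\begin{equation}\label{cF}
c\ge\frac{2|F(\T_*)|}{b-a}.
\end{equation}

If $\T_*\ge\T_1$, then \eqref{cF} says $c\ge s$. Letting $\T=q\uparrow b$ in
\eqref{low1} gives $\g(a,b)\ge1/s\ge1/c$.

If $\T_*<\T_1$, let $\ell$ be a supporting line of $F$ at $\T_*$. Since $f=F$ near
$\T_*$ and $f$ is convex on $[a,\T_0]$, we have $\ell\le f$ on $[a,\T_0]$. Since
$\ell(b)\le0=f(b)$, concavity gives $\ell\le f$ on $[\T_0,b]$. By Lemma \ref{lower}(2)
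and \eqref{cF}, $\g(a,b)\ge(b-a)/(2|F(\T_*)|)\ge1/c$.
\end{proof}

\begin{proof}[Proof of part II]
Let $\Gamma$ be the right hand side of \eqref{exact}. The step data in it are
admissible with $B-A=1$, so $\g(m,M)\ge\Gamma$.

For the converse let $\Gamma<\infty$, let $u_0$ be admissible with
$m\le\bar u_0\le M$, and let $T>\Gamma(B-A)$. The function $u_0$ lies between
$\langle\B_2,m,\al_1\rangle$ and $\langle\B_1,M,\al_2\rangle$, both rescaled to
$(A,B)$. Hence $\al_1\le u(\cdot,T)\le\B_1$ by (ii). It remains to show that
$u(\cdot,T)$ is $(a,b)$-ordered.

Suppose it is not, and take $v,z,\xi_1,\xi_2$ from Lemma \ref{curves}. Since $f\le0$
on $[a,b]$, (iii) shows that $V$ is a potential. By Lemma \ref{comp}(2) there is a
curve $\zeta$ with $\zeta(T)=z$ along which $v<V$. Put $z_0=\zeta(0)$, and take
$y_1,y_2$ from Lemma \ref{curves}(2). Let $\tilde v$ be the potential with initial
value
\[
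\tilde v_0(x)=\begin{cases}
bx&\mbox{if } x\le y_1,\\
\max\{by_1+m(x-y_1),\ ay_2+M(x-y_2)\}&\mbox{if } y_1\le x\le y_2,\\
ax&\mbox{if } x\ge y_2.
\end{cases}
\]
By \eqref{feet} and $m\le u_0\le M$, both affine functions in the middle line are at
most $v_0$ on $[y_1,y_2]$. The first equals $v_0$ at $y_1$, and the second equals
$v_0$ at $y_2$. So $\tilde v_0$ is continuous, and $\tilde v_0'$ is one of the
functions $\langle b,m,M,a\rangle_y$ rescaled to $(y_1,y_2)$. Moreover
\begin{equation}\label{init1}
\tilde v_0\le v_0\quad\mbox{on }[\xi_1(0),\xi_2(0)].
\end{equation}
In particular $\tilde v_0(z_0)<V(z_0)$. As $\tilde v_0$ is convex on $[y_1,y_2]$, it
follows that
\begin{equation}\label{init2}
\tilde v_0\le bx\ \mbox{ for }x\le z_0,\qquad \tilde v_0\le ax\ \mbox{ for }x\ge z_0.
\end{equation}

\noindent Claim: $\tilde v<V$ along $\zeta$ on $[0,T]$.

If not, let $\tau\in(0,T]$ be the first time of equality, and work on $[0,\tau]$. By
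\eqref{init2} and Lemma \ref{comp}(3), we have $\tilde v\le bx$ to the left of $\zeta$
and $\tilde v\le ax$ to the right of $\zeta$. By Lemma \ref{curves}, this gives
$\tilde v\le v$ along $\xi_1$ and $\xi_2$. By \eqref{init1} and Lemma \ref{comp}(3),
$\tilde v\le v$ between these curves. Thus $\tilde v\le v<V$ at $(\zeta(\tau),\tau)$,
contrary to the choice of $\tau$. This proves the claim.

\smallskip
In particular $\tilde v(z,T)<V(z)$. By Lemma \ref{order}(2), $\tilde v_x(\cdot,T)$ is
not ordered. Therefore
\[
T\le\cT(\tilde v_0')\le\Gamma(y_2-y_1)\le\Gamma(B-A),
\]
which is a contradiction.
\end{proof}

\noindent\textbf{Counter examples:} Each of the following solutions is a single shock
at no time.
\begin{itemize}
\item[1.] \emph{If \eqref{H1} fails, take the data
$\langle\B_2,(\al_2+\B_2)/2,\al_2\rangle$.} This is Lemma \ref{lower}(1).

\item[2.] \emph{If \eqref{H2} fails, take the data $\langle\B_1,M,\al_2\rangle$ with
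any $M>\B_1$.}

The right hand side of \eqref{H2} is finite. Normalize so that it is $0$, and so that
$\B_1=0$ and $f(0)=0$. Then
\[
f\le0\ \mbox{ on }[\al_2,0],\qquad\liminf_{p\downarrow0}\frac{f(p)}p\le0 .
\]
By (iii), the Riemann solution from $0$ to $\al_2$ centred at $x=1$ vanishes for
$x<1$. Hence $u\ge0$ for $x<1$, by (ii). Let $v$ be the potential of $u$ with
$v(x,0)=Mx^+$ for $x\le1$. We show that $v(1,t)>0$ for all $t$.

Otherwise let $T>0$ be the first zero of $v(1,\cdot)$. Choose $\tau\in(0,T)$ with
$x_0:=1-\Lambda(T-\tau)>0$. The function $v(1,\cdot)$ has a positive minimum on
$[0,\tau]$. So for all small $p>0$ the inequality
\[
px-tf(p)\le v(x,t)
\]
holds on $\{x=1,\ 0\le t\le\tau\}$ and on $\{x\le1,\ t=0\}$. By Lemma \ref{comp}(3) it
holds at $(x_0,\tau)$. We can choose such a $p$ with $\tau f(p)<px_0$, and so
$v(x_0,\tau)>0$. For $x<1$ we have $v_t+\Lambda v_x=\Lambda u-f(u)\ge0$ a.e. Thus
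$v(1,T)\ge v(x_0,\tau)>0$, a contradiction.

Hence $\int_{-\infty}^1u(x,t)\,dx=v(1,t)>0$. So at every time $u$ exceeds $\B_1$ on a
set of positive measure.

\item[3.] \emph{If \eqref{H3} fails, take the data $\langle\B_2,m,\al_1\rangle$ with
any $m<\al_1$.} This follows from 2 and \eqref{refl}.
\end{itemize}

\begin{proof}[Proof of part I]
Assume (a). Then $\g_0<\infty$. If $M>\B_1$, \eqref{H2} provides $k$, and then $p$ close
to $\B_1$, for which the denominator in $\g_1$ is positive. So $\g_1<\infty$, and
likewise $\g_2<\infty$ by \eqref{H3}. Part III now gives (c). Clearly (c) implies (b).
The counter examples show that (b) implies (a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pair}]
If (\textbf{H}) holds, the bound follows from part I. Suppose that (\textbf{H}) fails
and that the bound holds. One of the counter examples applies. Its data are
$\langle p_-,q,p_+\rangle$, where $p_\pm$ is an end point of $I_\pm$.

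Choose Lebesgue points $y_n^\pm$ of $u_\pm$ with $u_\pm(y_n^\pm)\to p_\pm$. Then choose
$\e_n>0$ so small that $u_\pm(y_n^\pm+\e_nx)\to p_\pm$ in $L^1_{\rm loc}$. Let $u_n$ be
the solution whose data are formed from $u_\pm(y_n^\pm+\cdot)$, $(A,B)=(0,\e_n)$ and
$\bar u_0=q$. The solutions $u_n(\e_nx,\e_nt)$ are single shocks at time $\g+1$, and
their shock positions are bounded by \eqref{lip}. By (i) they converge at that time,
in $L^1_{\rm loc}$, to the solution with data $\langle p_-,q,p_+\rangle$. The latter
is then a single shock at time $\g+1$, a contradiction.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{comp}]
1. We may take $\tau=0<t$. Let $u=v_x$ and $\bar u=\bar v_x$. Put
$\kappa=\sigma(u,\bar u)$ where $u\ne\bar u$, and $\kappa=0$ elsewhere. Then
$|\kappa|\le\Lambda$ and $\omega_t+\kappa\omega_x=0$ a.e., and (i) reads
\begin{equation}\label{kato}
|\omega_x|_t+(\kappa|\omega_x|)_x\le0 .
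\end{equation}
Let $\Delta$ be the triangle with vertex $(x,t)$ and base
$[x-\Lambda t,x+\Lambda t]\times\{0\}$. Let $K$ be the maximum of $\omega$ on the base,
and put $\phi=(\omega-K)^+$. This function is Lipschitz and non negative, and
$\phi_t+\kappa\phi_x=0$ a.e.

By mollification, \eqref{kato} may be tested against $\phi\psi$ for any test function
$\psi\ge0$. This shows that $E=\phi|\omega_x|\ge0$ satisfies $E_t+(\kappa E)_x\le0$.
Now $E\in C([0,\infty);L^1_{\rm loc})$, $E=0$ on the base, and $|\kappa|\le\Lambda$.
Integration over the part of $\Delta$ below each time level gives $E=0$ a.e. in
$\Delta$. Hence $(\phi^2)_x=2\phi\,\omega_x=0$ and $(\phi^2)_t=-\kappa(\phi^2)_x=0$
a.e. in $\Delta$. So $\phi$ is constant in $\Delta$, and the constant is $0$.

2. Put $t_j=jT/n$ and $x_n=x$. By part 1 we can choose $x_{n-1},\dots,x_0$ successively
with
\[
|x_{j-1}-x_j|\le\Lambda T/n,\qquad\omega(x_{j-1},t_{j-1})\ge\omega(x_j,t_j).
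\]
The polygons through the points $(x_j,t_j)$ are $\Lambda$-Lipschitz. A subsequence
converges uniformly as $n\to\infty$. Since $\omega$ is continuous, the limit is the
required curve.

3. Suppose that $\omega>0$ at a point of the region. Then $\omega>0$ along the whole
curve given by part 2 from that point. This curve must meet a lateral side or the
bottom, where $\omega\le0$. This is a contradiction.
\end{proof}

\noindent{\it Verification of Remark \ref{compare}:} Consider any of the cases of the
main theorem of \cite{AG}, and replace $(x,f)$ by $(-x,-f)$ if the lower interval is
on the left. Normalize $f(\al_2)=f(\B_2)=0$. The hypotheses there include the
following: $f\in C^1$, $\al_2<C\le D<\B_2$, and $f<0$ on $[C,D]$; on $[D,\infty)$ the
flux is either convex, or concave with $f'(\B_1)>\sigma(\al_2,\B_1)$; and the image of
this alternative under \eqref{refl} holds on $(-\infty,C]$. By symmetry it suffices to
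check \eqref{H2}, and the bound in \eqref{H1} on $[D,\B_2)$. Put
$G(\B)=(\B-\al_2)f'(\B)-f(\B)$. The inequality $G(\B_1)>0$ gives \eqref{H2}, with
$k=\al_2$.

In the convex case, $f\le L_{D,\B_2}$ on $[D,\B_2]$ and this chord has positive slope.
This gives the bound, and also $G(\B_2)>0$. Since $G$ is non decreasing on
$[D,\infty)$, we get $G(\B_1)>0$.

In the concave case, $G(\B_1)>0$ is assumed and $G$ is non increasing on $[D,\infty)$.
So $G(\B_2)>0$, that is $f'(\B_2)>0$. On $[D,\B_2]$ the flux lies below its tangent at
$\B_2$, and this gives the bound.

\end{document}
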